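\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[The spherical $p+s$ phase diagram by rescaling]{A short proof of the
zero temperature phase diagram of the spherical $p+s$ spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auffinger and Zhou classified the zero temperature Parisi measures of all
spherical spin glasses with two interaction terms. We give a short proof of
their classification. After a dilation, the models with given exponents become
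a single obstacle problem on intervals of varying length. The phases and their
order then follow from convexity and Rolle's theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix integers $s\geq p\geq 2$ and a weight $\lambda\in[0,1]$. The spherical
$p+s$ model is the centered Gaussian field $H_N$ on the sphere of radius
$\sqrt N$ in $\mathbb R^N$ with
\[
\mathbb E H_N(\sigma^1)H_N(\sigma^2)=N\xi\Big(\frac{\sigma^1\cdot\sigma^2}{N}\Big),
\qquad \xi(x)=\lambda x^p+(1-\lambda)x^s .
\]
Write $\mathcal K$ for the set of finite measures
$\nu=\gamma(x)\,dx+\theta\delta_1$ on $[0,1]$, where $\theta>0$ and
$\gamma:[0,1)\to[0,\infty)$ is nondecreasing and right-continuous. By
\cite{ChenSen,JT}, the ground state energy is
\[
\lim_{N\to\infty}\frac{\max H_N}{N}
=\min_{\nu\in\mathcal K}\ \frac12\Big(\int_0^1\xi'(x)\,\nu(dx)
+\int_0^1\frac{dx}{\nu([x,1])}\Big),
\]
and the minimum is attained at exactly one measure $\nu_P$, the Parisi measure
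at zero temperature. The phases of the model are named after the shape of its
density $\gamma_P$. Call a nonempty interval $[u,v)$ a \emph{plateau} if
$\gamma_P$ is a positive constant on it, and a \emph{ramp} if $\gamma_P$ is
smooth and strictly increasing on it.

\begin{definition}[RS, $k$-RSB]
The model is RS if $\gamma_P\equiv0$. It is $k$-RSB if $[0,1)$ splits into $k$
plateaus of different heights.
\end{definition}

\begin{definition}[FRSB, 1-FRSB, 2-FRSB]
The model is FRSB if $[0,1)$ is a ramp and $\gamma_P(0)=0$. It is 1-FRSB if
$[0,1)$ splits into a plateau and a ramp, in either order. It is 2-FRSB if
$[0,1)$ splits into two plateaus with a ramp between them.
\end{definition}

Theorems \ref{T1}--\ref{T4} below give the phase for every $p$, $s$ and
$\lambda$. They are due to Auffinger and Zhou \cite{AZ}; our contribution is
the proof. We begin with $p=2$. Define $z=z(\lambda)\geq0$ by
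\begin{equation}\label{z}
\frac1{\xi'(1)}=\frac{1+z}{z^2}\log(1+z)-\frac1z ,
\end{equation}
where the right side is $1/2$ at $z=0$, and put
\[
\bar\lambda_{1\to1F}=\inf\{\lambda\in[0,1]:2\lambda z\geq s(1-\lambda)\},
\qquad
\bar\lambda_{1F\to F}=\frac{s^2(s-1)}{(s-2)(s^2+s+6)} .
\]

\begin{theorem}\label{T1}
Let $s>p=2$. At zero temperature the model is
\begin{enumerate}
\item[(i)] 1-RSB for $\lambda\in[0,\bar\lambda_{1\to1F}]\setminus\{1\}$,
\item[(ii)] 1-FRSB for $\lambda\in(\bar\lambda_{1\to1F},\bar\lambda_{1F\to F})$,
\item[(iii)] FRSB for $\lambda\in[\bar\lambda_{1F\to F},1)$,
\item[(iv)] RS for $\lambda=1$.
\end{enumerate}
Both constants equal $1$ if $s=3$, and
$0<\bar\lambda_{1\to1F}<\bar\lambda_{1F\to F}<1$ if $s\geq4$.
\end{theorem}

For $p>2$ the answer involves the number $\Delta=s^2-6(p-1)s+(p-1)(p+7)$ and
the functions
\begin{align*}
\Psi(\lambda)&=-\frac{\xi'(1)-1}{\xi''(1)}-\log\frac{\xi''(1)}{\xi'(1)}+1
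-\frac2{\xi'(1)}+\frac{\xi''(1)}{\xi'(1)^2},\\
Q(\lambda)&=2\xi''(1)\big[\xi''(1)-\xi'(1)\big]-\xi'(1)\xi'''(1),\\
S(\lambda)&=3\xi'''(1)^2-2\xi''(1)\xi''''(1).
\end{align*}
Expanding gives
\begin{equation}\label{Q}
Q=p^2(p-1)(p-2)\lambda^2-\tfrac{ps}2\big[\Delta+(s-p)^2-1\big]\lambda(1-\lambda)
+s^2(s-1)(s-2)(1-\lambda)^2,
\end{equation}
which has discriminant $p^2s^2(s-p)^2\Delta$. When $\Delta>0$, its roots are
denoted by $\lambda_1^*<\lambda_2^*$.

\begin{theorem}[One phase]\label{T2}
Let $s\geq p>2$. The model is 1-RSB for every $\lambda\in[0,1]$ if and only if
either $\Delta\leq0$, or $\Delta>0$ and $\Psi(\lambda_1^*)<0$.
\end{theorem}

If $p>2$, $\Delta>0$ and $\Psi(\lambda_1^*)>0$, then $S$ has two roots in
$(0,1)$, by Lemma \ref{order} below. Let $\lambda_{2\to1F}$ be the smaller one.

\begin{theorem}[Two phases]\label{T3}
Let $s>p>2$, and suppose that $\Delta>0$, $\Psi(\lambda_1^*)>0$ and
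$\Psi(\lambda_{2\to1F})\leq0$. There are
$0<\lambda_{1\to2}<\lambda_{2\to1}<1$ such that the model is
\begin{enumerate}
\item[(i)] 1-RSB for $\lambda\in[0,\lambda_{1\to2}]\cup[\lambda_{2\to1},1]$,
\item[(ii)] 2-RSB for $\lambda\in(\lambda_{1\to2},\lambda_{2\to1})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Four phases]\label{T4}
Let $s>p>2$, and suppose that $\Delta>0$, $\Psi(\lambda_1^*)>0$ and
$\Psi(\lambda_{2\to1F})>0$. There are
$0<\lambda_{1\to2}<\lambda_{2\to2F}<\lambda_{2\to1F}<\lambda_{2\to1}<1$ such
that the model is
\begin{enumerate}
\item[(i)] 1-RSB for $\lambda\in[0,\lambda_{1\to2}]\cup[\lambda_{2\to1},1]$,
\item[(ii)] 2-RSB for $\lambda\in(\lambda_{1\to2},\lambda_{2\to2F}]$,
\item[(iii)] 2-FRSB for $\lambda\in(\lambda_{2\to2F},\lambda_{2\to1F})$,
\item[(iv)] 1-FRSB for $\lambda\in[\lambda_{2\to1F},\lambda_{2\to1})$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{AZ} each boundary in Theorem \ref{T4} is listed under both adjacent
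phases, and $\bar\lambda_{1\to1F}$ is listed under 1-FRSB. This requires
allowing a piece of length zero, or two plateaus of equal height. The
statements above give the exact phase at each boundary. We have also left out
the requirement in \cite[Definition 3]{AZ} that the plateau of a 1-FRSB measure
have height less than $1$, which can fail at zero temperature (Remark
\ref{height}).
\end{remark}

As in \cite{AZ}, a ramp has a consequence for the Parisi measure $\mu_\beta$ at
large inverse temperature $\beta$, that is, for the minimizer of the
Crisanti--Sommers functional \cite{CS,Tal}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{T4}, let
$\lambda\in(\lambda_{2\to2F},\lambda_{2\to1})$ and $k\geq1$. For all large
$\beta$, the support of $\mu_\beta$ has at least $k+1$ points.
\end{corollary}

The corollary in \cite{AZ} is stated on $[\lambda_{2\to2F},\lambda_{2\to1F}]$.
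At $\lambda_{2\to2F}$ itself there is no ramp, and we make no claim about
$\mu_\beta$.

We end the introduction with earlier work and its role in the proof. The phase
diagram was predicted by Crisanti and Leuzzi \cite{CL1,CL2}. Chen and Sen
\cite{ChenSen} found the first order conditions for $\nu_P$, which are the only
result on spin glasses used in our proofs of Theorems \ref{T1}--\ref{T4}.
Jagannath and Tobasco \cite{JT} recast the minimization as an obstacle problem
and characterized the 1-RSB phase for $p=2$. They also bounded the number of
components of the contact set through the convexity of $(\xi'')^{-1/2}$, an
idea that goes back to \cite{CL1,Tal}; Lemma \ref{gaps} is a variant of
\cite[Theorem 1.13]{JT}. The condition $\Psi<0$ defines the pure-like models of
Auffinger and Ben Arous \cite{ABA}, and its meaning as a second order condition
at $x=1$ is in \cite{JT}. Criteria for 1-RSB and 2-RSB were given in \cite{AC}
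and \cite{AZeng}, and Zhou \cite{Zhou} treats mixtures with more terms. The
proof in \cite{AZ} verifies a separate criterion for each phase, and shows that
each transition occurs only once by differentiating implicit systems of
equations in $\lambda$.

We instead absorb $\lambda$ into the length of the interval. The Parisi
measures for different $\lambda$ then have the same obstacle and can be
compared directly. In particular, cutting one of them at a contact point
produces another. This is a zero temperature form of the decomposition into
sub-models of Subag \cite{Subag} and Huang and Sellke \cite{HS}; the point here
is that the $p+s$ family is closed under it. We locate the 1-RSB phase by a
Maxwell-type construction, applied to the ratio of the mixture to
$-\log(1-x)-x$, a comparison familiar from Talagrand's high temperature
criterion \cite{Tal}. The phases with a ramp are built by gluing, and the 2-RSB
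phase is obtained by exclusion, so its equations never have to be solved.

\section{Boundaries and examples}\label{S2}

Unless a pure model is mentioned, we assume from now on that $s>p$ and
$0<\lambda<1$. For $t>0$ let
\[
F(t)=t^p+t^s,\qquad w(t)=F''(t)^{-1/2},\qquad \Lambda(t)=\frac1{1+t^{s-p}} .
\]
The map $\Lambda$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$, and
\begin{equation}\label{scale}
\lambda=\Lambda(L)\quad\Longrightarrow\quad \xi(x)=\frac{F(Lx)}{F(L)},\qquad
\xi^{(j)}(1)=\frac{L^jF^{(j)}(L)}{F(L)} .
\end{equation}
We index the models by the length $L$, and say for instance that $L$ is 1-RSB.
For $0\leq u<v$, Section \ref{lines} gives a formula for an affine function
$\ell_{u,v}$ such that $\ell_{u,v}^{-2}$ and $F''$ have the same integral and
first moment on $[u,v]$. The proofs will show that the boundaries in Theorems
\ref{T3} and \ref{T4} are the following.
\begin{itemize}
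\item $\lambda_{2\to1}=\Lambda(a)$ is the zero of $\Psi$ in
$(\lambda_1^*,\lambda_2^*)$. Equivalently, $a$ is the smaller solution of
$\ell_{0,a}(a)=w(a)$.
\item $\lambda_{2\to1F}=\Lambda(d)$, where $d$ is the larger inflection point
of $w$.
\item $\lambda_{2\to2F}=\Lambda(e)$, where $e$ is the only $L>d$ with
$\ell_{a,L}(a)=w(a)$.
\item $\lambda_{1\to2}=\Lambda(f)$, where $f$ is the only $L$ such that
$\ell_{0,L}=\ell_{0,q}$ for some $q<L$.
\end{itemize}
The last two items are the systems of \cite[Section 2]{AZ} in our coordinates.
We will also see that in Theorem \ref{T4}(iii) and (iv) the ramp begins at the
explicit point
\[
\frac aL=\Big(\frac{\lambda(1-\lambda_{2\to1})}{(1-\lambda)\lambda_{2\to1}}\Big)^{1/(s-p)} .
\]

\begin{example}
For $p=3$ we have $\Delta=(s-2)(s-10)$. So every $3+s$ model with
$3\leq s\leq10$ is 1-RSB.
\end{example}

\begin{example}
For $p=3$ and $s=20$ one finds $\Psi(0.98)>0>S(0.98)$. In the notation of
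Section \ref{S3}, the intervals $(a,b)$ and $(c,d)$ then overlap. Hence $a<d$,
and Theorem \ref{T4} applies by \eqref{ad}.
\end{example}

Section \ref{S3} sets up the rescaled problem and finds the 1-RSB lengths for
all $p\geq2$. Theorem \ref{T1} is deduced in Section \ref{S4}, and the
remaining results in Section \ref{S5}.

\section{The rescaled problem}\label{S3}

\subsection{Contact points and gaps}

Our starting point is the following optimality criterion.

\begin{theorem}[Theorem 2 in \cite{ChenSen}]\label{CSthm}
Given $\nu\in\mathcal K$, let $\rho$ be the measure on $[0,1)$ with
$\rho([0,x])=\gamma(x)$, and let
\[
g(u)=\int_u^1\Big(\xi'(x)-\int_0^x\frac{dr}{\nu([r,1])^2}\Big)dx .
\]
Then $\nu=\nu_P$ if and only if $g'(1)=0$, $g\geq0$ on $[0,1]$, and
$\rho(\{g>0\})=0$.
\end{theorem}

The formula $\phi(t)=LF(L)^{-1/2}\nu([t/L,1])$ identifies $\mathcal K$ with the
positive, continuous, nonincreasing, concave functions on $[0,L]$. We call
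these \emph{profiles}, and write $\phi_L$ for the profile of $\nu_P$. Since
$\gamma(x)=-F(L)^{1/2}\phi'(Lx)$, plateaus correspond to affine pieces of
negative slope, and ramps to smooth strictly concave pieces. To a profile we
attach the $C^2$ function $G$ given by
\[
G''=\phi^{-2}-F''=\phi^{-2}-w^{-2},\qquad G(0)=G'(0)=0 .
\]
Thus \emph{$G''$ has the sign of $w-\phi$}, where $w(0)=+\infty$ if $p>2$.

\begin{lemma}\label{crit}
A profile $\phi$ on $[0,L]$ equals $\phi_L$ if and only if $G\geq0$,
$G(L)=G'(L)=0$, and $\phi$ is affine on each component of $\{G>0\}$.
\end{lemma}

\begin{proof}
By \eqref{scale}, $G(t)=F(L)[g(t/L)-g(0)]$. Since $g(1)=0$, the stated
conditions are those of Theorem \ref{CSthm} together with $g(0)=0$. Suppose
that $\nu_P$ had $g(0)>0$, and let $v\leq1$ be the first zero of $g$. Then
$\gamma_P=0$ on $[0,v)$, so $g'''=-\xi'''\leq0$ there. The concave function
$g'$ vanishes at $0$ and $v$, so it is nonnegative in between. This gives
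$g(v)\geq g(0)>0$, a contradiction.
\end{proof}

Let $G_L$ be the function attached to $\phi_L$. Its zeros are the \emph{contact
points}, and the components of $\{G_L>0\}$ are the \emph{gaps}. At every
contact point, including $0$ and $L$, we have $G_L'=0$ and $G_L''\geq0$, hence
$\phi_L\leq w$. Lemma \ref{crit} now gives the restriction property
\begin{equation}\label{restrict}
q>0\text{ is a contact point of }\phi_L\quad\Longrightarrow\quad
\phi_q=\phi_L|_{[0,q]} .
\end{equation}

By \eqref{scale},
\begin{equation}\label{wS}
4F''(t)^{5/2}w''(t)=3F'''(t)^2-2F''(t)F''''(t)=t^{-6}F(t)^2\,S(\Lambda(t)).
\end{equation}
The polynomial $S$ has degree at most two, with $S(0)=s^3(s-1)^2(s-2)>0$ and
$S(1)=p^3(p-1)^2(p-2)\geq0$. So if $w''$ is negative somewhere, there are
$0\leq c<d<\infty$ with
\begin{equation}\label{cd}
w''<0\ \text{ on }(c,d),\qquad w''>0\ \text{ on }(0,c)\cup(d,\infty).
\end{equation}
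In that case $d$ is a simple zero of $w''$, and $\Lambda(d)$ is the smaller
root of $S$.

\begin{lemma}\label{gaps}
Assume \eqref{cd}. Every gap $(u,v)$ has $v=L$, or else $u=0<c$. Every
nondegenerate interval of contact points lies in $[c,d]$, and $\phi_L=w$ on it.
\end{lemma}

\begin{proof}
Let $h=w-\phi_L$. As $G_L$ is not convex on $[u,v]$, the function $h$ is
negative somewhere in the gap. It is nonnegative at $u$ and $v$, so it has a
negative minimum at some $x\in(u,v)$. There $w''(x)=h''(x)\geq0$, so $x\geq d$
or $x\leq c$.

If $x\geq d$, then $h$ is convex on $[x,L]$ and $h(x)<0\leq h(v)$. Hence $h>0$,
and so $G_L''>0$, on $(v,L)$. Since $G_L'(v)=G_L'(L)$, this forces $v=L$. If
$x\leq c$, the same argument on $(0,x]$ forces $u=0$. Finally, on an interval
of contact points $G_L''=0$, so $w$ equals the concave function $\phi_L$ there.
\end{proof}

\subsection{Affine pieces}\label{lines}

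For a power series $U$ with nonnegative coefficients, put
$\alpha_U(t)=tU'(t)/U(t)$. Then
\begin{equation}\label{alpha}
t\alpha_U'=\alpha_U\,(1+\alpha_{U'}-\alpha_U).
\end{equation}
If each exponent is weighted by its term in $U(t)$, then $\alpha_U$ is the mean
exponent and $t\alpha_U'$ is the variance. So \eqref{alpha} is positive unless
$U$ is a monomial. We use
\[
E(y)=-\log(1-y)-y=\sum_{k\geq2}\frac{y^k}k,\qquad
\kappa=\alpha_E,\qquad A=\alpha_F,\qquad B=\alpha_{F'} .
\]
Here $\kappa$ is an increasing diffeomorphism from $(0,1)$ onto $(2,\infty)$,
and $\alpha_{E'}(y)=1/(1-y)$. Also $A>2$ and $B>1$. For $0<t<T$ let
\[
R_T(t)=\frac{F(t)}{E(t/T)},\qquad \tau(t)=\frac{t}{\kappa^{-1}(A(t))} .
\]
Logarithmic differentiation gives
\begin{equation}\label{Rprime}
\frac{tR_T'(t)}{R_T(t)}=\kappa\Big(\frac t{\tau(t)}\Big)-\kappa\Big(\frac tT\Big),
\quad\text{which increases with $T$ and has the sign of }T-\tau(t).
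\end{equation}

The profile $m(T-t)$ on $[0,L]$, with $m>0$ and $T>L$, has
$G(t)=m^{-2}E(t/T)-F(t)$. So $G(L)=G'(L)=0$ if and only if $T=\tau(L)$ and
$m^{-2}=R_T(L)$. We call this affine function $\ell_{0,L}$. For it,
\begin{equation}\label{Gline}
G(t)=E(t/T)\,\big[R_T(L)-R_T(t)\big],\qquad T=\tau(L).
\end{equation}

The same formulas apply to $t\mapsto F(u+t)-F(u)-tF'(u)$, whose mean exponent
also exceeds $2$. For all $0\leq u<v$ they give a strictly decreasing affine
function $\ell_{u,v}$, positive on $[u,v]$ and continuous in $(u,v)$, such that
\begin{equation}\label{clamp}
G''=\ell_{u,v}^{-2}-F''\ \text{ and }\ G(u)=G'(u)=0
\quad\Longrightarrow\quad G(v)=G'(v)=0 .
\end{equation}
Such a $G''$ is nonzero and orthogonal on $[u,v]$ to all affine functions.
Therefore
\begin{equation}\label{two}
w-\ell_{u,v}\text{ changes sign at least twice in }(u,v).
\end{equation}

The next lemma is the main computation of the paper. Let
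$\psi=\Psi\circ\Lambda$.

\begin{lemma}\label{signs}
\begin{enumerate}
\item[(a)] The numbers $\tau'(t)$, $w(t)-\ell_{0,t}(t)$ and $-\psi(t)$ have the
same sign.
\item[(b)] On $(0,1)$, $\Psi'$ has the sign of $Q$. Moreover $\Psi(0)<0$ and
$\Psi(1)\leq0$, with $\Psi(1)=0$ exactly when $p=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y=t/\tau(t)$ and $y_0=1-1/B(t)$. We show that all three numbers have
the sign of $y-y_0$, which is that of $\frac1{1-y}-B$. Differentiating
$\kappa(y)=A$ with \eqref{alpha} gives
\[
\Big(1-\frac{t\tau'}\tau\Big)\Big(1+\frac1{1-y}-A\Big)=1+B-A .
\]
The second factor on the left is positive, which proves the claim for $\tau'$.
For the profile $\ell_{0,t}$, the equation $G'(t)=0$ gives
$tG''(t)=F'(t)\big(\frac1{1-y}-B\big)$, which proves it for
$w(t)-\ell_{0,t}(t)$. Lastly $\xi'(1)=A$ and $\xi''(1)=AB$ at
$\lambda=\Lambda(t)$, so
\begin{equation}\label{psi}
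\psi=\frac{(B-1)^2}{AB}+1-\frac1B-\log B
=\frac{y_0E'(y_0)}A-E(y_0)=\frac{E(y_0)}A\big[\kappa(y_0)-\kappa(y)\big].
\end{equation}

(b) Differentiate the first expression in \eqref{psi}, using \eqref{alpha} for
$A$ and then for $B$:
\begin{gather*}
t\psi'=\frac{(B-1)(1+B-A)}{AB^2}\,\big[tB'-B(B-1)\big],\\
tB'-B(B-1)=\frac{t^2F'''}{F'}-2B(B-1)=-\frac{Q(\Lambda(t))}{A^2}.
\end{gather*}
The fraction in the first line is positive and $\Lambda'<0$, so $\Psi'$ has the
sign of $Q$. For $\xi=x^k$ the value of $\Psi$ is $2-4/k-\log(k-1)$. This
vanishes at $k=2$, and its derivative in $k$ is $-(k-2)^2/(k^2(k-1))$.
\end{proof}

If $\Delta\leq0$, then $Q\geq0$ and $\Psi$ increases strictly. If $\Delta>0$,
the middle coefficient in \eqref{Q} is negative, so
$0<\lambda_1^*<\lambda_2^*\leq1$, with $\lambda_2^*=1$ exactly when $p=2$. Then
$\Psi$ decreases on $[\lambda_1^*,\lambda_2^*]$ and increases on either side.
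By Lemma \ref{signs} there are two cases.

\medskip
\noindent\textbf{Case I:} $\Delta\leq0$, or $\Delta>0$ and
$\Psi(\lambda_1^*)\leq0$. Then $\psi<0$ except at one point at most, and $\tau$
is strictly increasing.

\smallskip
\noindent\textbf{Case II:} $\Delta>0$ and $\Psi(\lambda_1^*)>0$. Then there are
$0\leq a<b<\infty$ such that $\psi>0$ and $\tau'<0$ on $(a,b)$, while $\psi<0$
and $\tau'>0$ on $(0,a)\cup(b,\infty)$. We have $a=0$ exactly when $p=2$.

\subsection{The 1-RSB criterion}

The profile $\phi_L$ is never constant: otherwise $G_L'$ would be strictly
concave, although it has three zeros by Rolle's theorem. So $L$ is 1-RSB if and
only if $\phi_L$ is affine, and then $\phi_L=\ell_{0,L}$. By Lemma \ref{crit}
and \eqref{Gline}, this happens if and only if
\begin{equation}\label{1rsb}
R_T(t)\leq R_T(L)\quad\text{for all }t\in(0,L],\qquad\text{where }T=\tau(L).
\end{equation}

\begin{proposition}\label{one}
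In Case I every $L$ is 1-RSB. In Case II there is $f\in(b,\infty)$ such that
$L$ is 1-RSB if and only if $L\leq a$ or $L\geq f$.
\end{proposition}

\begin{proof}
We use \eqref{Rprime} throughout. If $\tau$ increases on $(0,L]$, then so does
$R_T$, and \eqref{1rsb} holds. This covers Case I, and $L\leq a$ in Case II. If
$a<L\leq b$, then $\tau>T$ on $(a,L)$, so $R_T$ decreases there and
\eqref{1rsb} fails.

Now let $b\leq L<L'$ and $T'=\tau(L')>T$. Then $R_{T'}$ increases strictly on
$[b,L']$, and
\begin{equation}\label{mono}
\frac{R_{T'}(L')}{R_{T'}(t)}>\frac{R_{T'}(L)}{R_{T'}(t)}\geq\frac{R_T(L)}{R_T(t)}
\qquad\text{for }0<t\leq L .
\end{equation}
So \eqref{1rsb} passes from $L$ to $L'$. It is also a closed condition on $L$.
It remains to check it for large $L$. As $L\to\infty$ we have
$L/T\to\kappa^{-1}(s)\in(0,1)$, so $R_T(L)$ is of order $L^s$, with $s>2$. On
$(0,b]$, the bound $E(y)\geq y^2/2$ gives $R_T=O(L^2)$ uniformly. On $[b,L]$,
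$R_T$ increases. Thus \eqref{1rsb} holds.
\end{proof}

\begin{remark}\label{pure}
The pure model $\xi=x^k$ with $k>2$ is 1-RSB by the same argument with $F=t^k$,
because $\tau(t)=t/\kappa^{-1}(k)$ is increasing. The model $\xi=x^2$ is RS,
because $\nu=2^{-1/2}\delta_1$ has $g\equiv0$. This settles
$\lambda\in\{0,1\}$ and $s=p$ in all four theorems.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $p=2$, so that $\Delta=(s-3)^2$. Now $R_T$ extends continuously to $0$ with
$R_T(0)=2T^2$, and \eqref{mono} holds at $t=0$ too. Let $\lambda=\Lambda(L)$
and $T=\tau(L)$. Equation \eqref{z} reads $\kappa(\frac z{1+z})=A(L)$, so
$L/T=\frac z{1+z}$ and $E'(L/T)=z$. Since $R_T'(L)=0$, we have
$R_T(L)=TF'(L)/z$, and therefore
\begin{equation}\label{replicon}
\frac{R_T(L)-R_T(0)}{T^2}=\frac{F'(L)}{L(1+z)}-2
=\frac{s(1-\lambda)-2\lambda z}{\lambda(1+z)} .
\end{equation}

If $s=3$ we are in Case I, and every $L$ is 1-RSB. Since $R_T$ increases
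strictly on $[0,L]$, the quantity \eqref{replicon} is always positive. Hence
$\bar\lambda_{1\to1F}=1=\bar\lambda_{1F\to F}$, as required.

Let $s\geq4$. Then $\Psi(\lambda_1^*)>\Psi(\lambda_2^*)=\Psi(1)=0$, so we are in
Case II with $a=0$, and $L$ is 1-RSB exactly when $L\geq f$. For $L>f$,
\eqref{replicon} is positive by \eqref{mono}. For any $L$, the sign of $T-\tau$
on $(0,L)$ can only change from negative to positive, so the maximum of $R_T$
on $[0,L]$ is at an endpoint. For $L<f$ it is not at $L$, and \eqref{replicon}
is negative. Hence $\bar\lambda_{1\to1F}=\Lambda(f)$, which proves (i).

Next,
\[
S(\lambda)=s(s-1)(s-2)(1-\lambda)\big[s^2(s-1)(1-\lambda)-4(s-3)\lambda\big],
\]
so \eqref{cd} holds with $c=0$ and $\Lambda(d)=\bar\lambda_{1F\to F}$. If
$L\leq d$, then $w$ is a profile on $[0,L]$ with $G\equiv0$, so $\phi_L=w$. As
$w'(0)=0$, this proves (iii). It also shows that $d<f$.

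If $d<L<f$, Lemma \ref{gaps} shows that there is exactly one gap $(r,L)$, with
$r\leq d$. We have $r>0$ because $\phi_L$ is not affine. So $\phi_L$ equals $w$
on $[0,r]$ and is affine on $[r,L]$, which proves (ii). Part (iv) is in Remark
\ref{pure}.\qed

\section{The models with $p>2$}\label{S5}

\subsection{The 1-RSB phase}

\begin{proof}[Proof of Theorem \ref{T2}]
If $s=p$, the model is pure and $\Delta=1-4(p-1)(p-2)<0$. If $s>p$, Proposition
\ref{one} shows that the model is 1-RSB for all $\lambda$ exactly in Case I. It
remains to note that $\Psi(\lambda_1^*)\neq0$. Indeed $\lambda_1^*$ is
algebraic, so $\Psi(\lambda_1^*)$ is an algebraic number minus the logarithm of
the algebraic number $\xi''(1)/\xi'(1)>1$. Such a logarithm is transcendental,
by the Hermite--Lindemann theorem \cite[Chapter 1]{Baker}.
\end{proof}

For the rest of the paper we assume Case II, so that $0<a<b<f$. Set
$\lambda_{2\to1}=\Lambda(a)$ and $\lambda_{1\to2}=\Lambda(f)$. Proposition
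\ref{one} is then part (i) of Theorems \ref{T3} and \ref{T4}.

\begin{remark}
The theorems do not need the description of $f$ in Section \ref{S2}, but it is
quickly checked. The identity $\ell_{0,q}=\ell_{0,L}$ means that
$\tau(q)=\tau(L)=T$ and $R_T(q)=R_T(L)$. If it holds with $q<L$, Rolle's
theorem gives a third solution of $\tau=T$ in $(q,L)$. Hence $q<a$, $L>b$, and
$q$ and $L$ are the only local maxima of $R_T$. So \eqref{1rsb} holds with
equality at $q$, and \eqref{mono} forces $L=f$. Conversely, for $b<L<f$ the
maximum of $R_{\tau(L)}$ on $(0,L]$ is attained at a point $q_L\leq a$ with
$\tau(q_L)=\tau(L)$. As $L\uparrow f$, these points increase to a point $q$
with $\ell_{0,q}=\ell_{0,f}$.
\end{remark}

\subsection{The 2-RSB phase}

We first place the inflection points of $w$ relative to $a$ and $b$.

\begin{lemma}\label{order}
The polynomial $S$ has two roots in $(0,1)$, and \eqref{cd} holds with $0<c<a$
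and $d<b$. Moreover $\ell_{0,a}(a)=w(a)$ and $\ell_{0,a}'\geq w'(a)$.
\end{lemma}

\begin{proof}
Let $v\in\{a,b\}$ and $h=w-\ell_{0,v}$. Then $h(0+)=+\infty$, and $h(v)=0$ by
Lemma \ref{signs}(a). By \eqref{Rprime} and \eqref{Gline}, just to the left of
$v$ the function $G$ attached to $\ell_{0,v}$ is positive if $v=a$ and negative
if $v=b$. Since $G$ is analytic and $G(v)=G'(v)=0$, the same is true of $G''$,
and hence of $h$.

For $v=b$, the number of sign changes of $h$ in $(0,b)$ is therefore odd, and
by \eqref{two} it is at least three. So $h$ has four zeros in $(0,b]$, and
$w''=h''$ has two distinct zeros in $(0,b)$. By \eqref{wS}, $S$ has two roots
in $(0,1)$, and these two zeros are $c$ and $d$. For $v=a$ we get
$h'(a)\leq0$. Also $h$ has three zeros in $(0,a]$ by \eqref{two}, so $w''$
vanishes in $(0,a)$, and $c<a$.
\end{proof}

Since $\lambda_{2\to1F}=\Lambda(d)$ and $d<b$, we have
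\begin{equation}\label{ad}
\Psi(\lambda_{2\to1F})>0\iff a<d .
\end{equation}

\begin{proposition}\label{twoRSB}
If $L\in(a,f)$ is not 2-RSB, then $a<d$ and $a$ is a contact point of $\phi_L$.
\end{proposition}

\begin{proof}
As $G_L''(0)>0$, there is a gap $(0,q)$. We have $q<L$ because $\phi_L$ is not
affine, and \eqref{restrict} gives $\phi_L=\phi_q=\ell_{0,q}$ on $[0,q]$. By
Lemma \ref{gaps} any other gap ends at $L$. So the contact set is
$\{0\}\cup[q,r]\cup\{L\}$ for some $r\in[q,L]$.

If $r=q$, then $\phi_L$ consists of two affine pieces with different negative
slopes, and $L$ is 2-RSB. So $r>q$. Lemma \ref{gaps} now gives
$q<r\leq d<b$ and $\ell_{0,q}(q)=w(q)$. Hence $\psi(q)=0$ by Lemma
\ref{signs}(a), and so $q=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By \eqref{ad} we have $d\leq a$. So every $L\in(a,f)$ is 2-RSB, by Proposition
\ref{twoRSB}.
\end{proof}

\subsection{The 1-FRSB phase}

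From here on we assume the hypotheses of Theorem \ref{T4}, so that
$0<c<a<d<b<f$.

\begin{proof}[Proof of Theorem \ref{T4}(iv)]
Let $a<L\leq d$, and let $\phi$ equal $\ell_{0,a}$ on $[0,a]$ and $w$ on
$[a,L]$. By Lemma \ref{order} this is a profile. Since $a$ is 1-RSB, its
function $G$ equals $G_a\geq0$ on $[0,a]$ and vanishes on $[a,L]$. Lemma
\ref{crit} gives $\phi_L=\phi$, so $L$ is 1-FRSB.
\end{proof}

\begin{remark}\label{height}
The square of the height of this plateau is $F(L)E(y)/F(a)$, where
$y=1-1/B(a)$. It exceeds $\log(p-1)-1$, because $B>p-1$.
\end{remark}

\subsection{The 2-FRSB phase}

For $L>d$ the profile can no longer follow $w$ up to $L$. To find where it
leaves $w$, consider the continuous function
\[
J(r,L)=w(r)-\ell_{r,L}(r),\qquad 0<r<L .
\]

\begin{lemma}\label{glue}
Suppose that $a\leq r<d<L$ and $J(r,L)=0$. Then $\phi_L$ equals $\phi_r$ on
$[0,r]$ and $\ell_{r,L}$ on $[r,L]$. Moreover $\ell_{r,L}'<w'(r)$, and
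$\ell_{r,L}<w$ on $[L,\infty)$.
\end{lemma}

\begin{proof}
The function $h=w-\ell_{r,L}$ vanishes at $r$ and, by \eqref{two}, at two
points of $(r,L)$. Its second derivative $w''$ has only one zero in
$[r,\infty)$, counted with multiplicity. By Rolle's theorem, the three zeros of
$h$ are simple and there are no others in $[r,\infty)$. Since
$h(t)\to+\infty$ as $t\to\infty$, the successive signs of $h$ after $r$ are
$+,-,+$. This gives $h'(r)>0$, and $h>0$ on $[L,\infty)$.

The profile $\phi_r$ ends with value $w(r)$ and slope at least $w'(r)$, so the
glued function is a profile. By \eqref{clamp}, it has $G=G'=0$ at $r$ and at
$L$. In between, $G'$ increases, decreases and increases again, so it is first
positive and then negative. Hence $G>0$ on $(r,L)$, and Lemma \ref{crit}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii) and (iii)]
A strictly concave function with two zeros in $(u,v)$ is negative at $u$, and a
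strictly convex one is positive there. So \eqref{cd} and \eqref{two} give
\[
J(a,d)<0,\qquad J(d,L)>0\quad\text{for all }L>d .
\]
Let $e=\inf\{L>d:J(a,L)=0\}\in(d,\infty]$. If $d<L<e$, then
$J(a,L)<0<J(d,L)$, so $J(r,L)=0$ for some $r\in(a,d)$. By Lemma \ref{glue}, $L$
is 2-FRSB. Since $f$ is 1-RSB, it follows that $e\leq f$, and so $J(a,e)=0$.
Lemma \ref{glue} with $r=a$ shows that $e$ is 2-RSB, whence $e<f$. This proves
(iii) with $\lambda_{2\to2F}=\Lambda(e)$, and the ordering of the constants.

By Proposition \ref{twoRSB}, (ii) will follow once we show that $a$ is not a
contact point of $\phi_L$ for any $L>e$. (With Lemma \ref{glue}, this also
shows that $e$ is the only zero of $J(a,\cdot)$ beyond $d$.) Suppose that it
is. Put $\ell=\ell_{a,e}$, and let $D=G_L-G_e$ on $[a,e]$. Then
\[
D(a)=D'(a)=0,\qquad D(e)=G_L(e)\geq0,\qquad D'(e)=G_L'(e),
\]
and $D''=\phi_L^{-2}-\ell^{-2}$ has the sign of $\ell-\phi_L$. The function
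$\ell-\phi_L$ is convex on $[a,L]$, and it vanishes at $a$ by
\eqref{restrict}. So its sign is nondecreasing on $(a,L]$. This has two
consequences.

First, $\phi_L\leq\ell$ on $[e,L]$. Otherwise $D''<0$ on all of $(a,e]$, which
gives $D(e)<0$. Second, $D'\leq\max\{D'(a),D'(e)\}$ on $[a,e]$, so $D'(e)<0$
would also give $D(e)<0$. Thus $G_L'(e)\geq0$. But on $[e,L]$ we have
$\phi_L\leq\ell<w$ by Lemma \ref{glue}, so $G_L''>0$ there. Hence $G_L'(L)>0$,
contradicting Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Corollary 1.4]{JT}, $\beta\mu_\beta([0,x])\to\gamma_P(x)$ as
$\beta\to\infty$ at every continuity point $x<1$ of $\gamma_P$. By Theorem
\ref{T4} there is a ramp. Choose $x_0<\dots<x_{k+1}$ in its interior. For large
$\beta$, each of the $k+1$ intervals $(x_{i-1},x_i]$ has positive
$\mu_\beta$-measure.
\end{proof}

\end{document}
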